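\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\univ}[1]{\calU(\mathfrak{#1})}
\newcommand{\tB}{\widetilde{\calB}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\Ybad}{Y^{\mathrm{bad}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GK}{GK}
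\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\PIdeg}{PI.deg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newenvironment{enumparen}{\begin{enumerate}[label=\upshape(\arabic*)]}{\end{enumerate}}

\begin{document}

\title{Bounded multiplicities and coisotropic actions\\ for non-reductive subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi$ be an irreducible unitary representation of a connected real reductive group, $\OO$ the nilpotent orbit attached to its annihilator, and $H$ a connected algebraic subgroup.
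For reductive $H$, Kitagawa proved that the restriction of $\pi$ has uniformly bounded multiplicities exactly when $H$ acts coisotropically on $\OO$.
We treat arbitrary $H$.
We prove that the action is coisotropic if and only if the smooth, or the unitary, multiplicities are bounded outside a Zariski closed set of smaller dimension.
A further equivalent condition is a polynomial identity for the $H$-invariants in the ring of fractions of the primitive quotient.

For smooth multiplicities the exceptional set cannot be removed.
For unitary multiplicities we remove it for a class of subgroups which contains all reductive subgroups and all amenable subgroups.
\end{abstract}

\section{Introduction}

This paper is about the restriction of an irreducible unitary representation of a real reductive group to an algebraic subgroup which need not be reductive.
We ask when the multiplicities are bounded, and we answer in terms of a polynomial identity and of the symplectic geometry of a nilpotent orbit.

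Let $G$ be a connected complex reductive group defined over $\RR$, and $G_\RR$ a connected finite covering of the identity component of $G(\RR)$.
Let $H\subset G$ be a connected algebraic subgroup defined over $\RR$, and $H_\RR\subset G_\RR$ the corresponding analytic subgroup.
Let $(\pi,\calH)$ be an irreducible unitary representation of $G_\RR$, and put
\[
V:=\calH^\infty,\qquad \calA:=\univ{g}/\Ann(V).
\]
The associated variety of $\calA$ is the closure of a nilpotent orbit $\OO\subset\lie{g}^*$ \cite{Jo85}.
The $H$-action on $\OO$ is called \emph{coisotropic} if its general orbits are coisotropic.

The group $H_\RR$ is of type I \cite{Di69}, so that
\begin{equation}\label{eqn:Integral}
\calH|_{H_\RR}\simeq\int^\oplus_{\widehat{H}_\RR}\calH_\tau\hot M_\tau\,d\nu(\tau).
\end{equation}
We consider the unitary multiplicity $\dim M_\tau$ and the smooth multiplicity
\[
m(\tau):=\dim\Hom_{H_\RR}(V,\calH_\tau),
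\]
which counts continuous maps.
The restriction has \emph{uniformly bounded multiplicities} if $\dim M_\tau$ is essentially bounded.

Our starting point is the main theorem of M.~Kitagawa \cite[Theorem 1.2]{Ki21a}.
For reductive $H$, it shows that the following conditions, among others, are equivalent:
uniform boundedness of the unitary multiplicities, boundedness of the smooth multiplicities, finiteness of $\PIdeg(\calA^H)$, and coisotropy of the $H$-action on $\OO$.
Here $\PIdeg$ is the supremum of the $n$ such that $M_n(\CC)$ satisfies all polynomial identities of the algebra.

For non-reductive $H$ this statement is false in two ways (Subsection \ref{subsect:Example}).
A multiplicity-free restriction may have $m(\tau)=\infty$ for some $\tau$, and a restriction with unbounded multiplicities may have $\calA^H=\CC$.
We therefore make two changes.
First, let $\calQ$ be the Goldie ring of fractions of $\calA$.
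We use the centralizer $\calQ^{\lie h}$ of $\lie h$ in $\calQ$ in place of $\calA^H$.
Second, we allow an exceptional set of smaller dimension.
Let $\calB$ be the image of $\univ{h}$ in $\calA$, and $I_\tau\subset\univ{h}$ the annihilator of $\calH_\tau^\infty$.

\begin{definition}\label{def:Generic}
The function $m(\tau)$ (resp.\ $\dim M_\tau$) is \emph{generically bounded} if there is an ideal $J\subset\univ{h}$ with
\[
\GK(\univ{h}/J)<\GK(\calB)
\]
such that the function is bounded (resp.\ essentially bounded) on $\{\tau: J\not\subset I_\tau\}$.
Here $\GK$ is the Gelfand--Kirillov dimension.
\end{definition}

Our first theorem puts no condition on the structure of $H$.

\begin{theorem}\label{intro:thm:Generic}
The following conditions are equivalent:
\begin{enumparen}
\item $m(\tau)$ is generically bounded;
\item $\dim M_\tau$ is generically bounded;
\item $\PIdeg(\calQ^{\lie h})<\infty$;
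\item the field $\CC(\OO)^H$ is Poisson-commutative;
\item the $H$-action on $\OO$ is coisotropic.
\end{enumparen}
Every generic bound in {\upshape(2)} is at least $\PIdeg(\calQ^{\lie h})$.
The implication {\upshape(5)} $\Rightarrow$ {\upshape(1)} holds for every irreducible Casselman--Wallach representation $V$, unitary or not.
\end{theorem}

In particular, uniformly bounded multiplicities force a coisotropic action for every $H$.
Our second theorem is a converse.
Let $U$ be the unipotent radical of $H$.

\begin{theorem}\label{intro:thm:Uniform}
Assume that
\begin{equation}\tag{R}
H_f/U_f\text{ is reductive for }f=x|_{\lie u}\text{ with }x\in\OO\text{ general.}
\end{equation}
Then the conditions of Theorem \ref{intro:thm:Generic} are equivalent to
\begin{enumparen}\setcounter{enumi}{5}
\item $\calH|_{H_\RR}$ has uniformly bounded multiplicities.
\end{enumparen}
The assumption {\upshape(R)} holds for every $\pi$ if the non-compact simple factors of a Levi subgroup of $H_\RR$ centralize $U$.
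It also holds if $U$ is a Heisenberg group and the center of $\lie u$ does not vanish on $\OO$.
\end{theorem}

Thus Theorem \ref{intro:thm:Uniform} covers all reductive subgroups and all amenable ones, for instance solvable subgroups and subgroups of minimal parabolic subgroups.
For reductive $H$ it recovers Kitagawa's geometric criterion for $\pi$, and it shows in addition that a generic bound already implies a uniform one.

We do not know whether (5) implies (6) without (R).
What is missing is control of the part of \eqref{eqn:Integral} carried by the exceptional set.
We also do not prove a converse to (5) $\Rightarrow$ (1) for non-unitary $V$.

We outline the proofs.
Taking $H$-invariants is not exact, and $\calA^H$ can be too small to be useful.
Our link between $\calA$ and $\OO$ is reduction modulo $p$.
The key point is that supports over the $p$-center project correctly under restriction to an algebraic subalgebra (Lemma \ref{lem:Projection}).
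For (5) $\Rightarrow$ (1), we use this to find a holonomic system satisfied by the $H_\RR$-invariant sesquilinear forms on $V$.
For (2) $\Rightarrow$ (3), we let finitely many elements of $\calQ^{\lie h}$ act on a subspace of $M_\tau$.
The implication (3) $\Rightarrow$ (5) combines the density theorem, a zero estimate and Gabber's inequality.
Theorem \ref{intro:thm:Uniform} needs two more steps.
Under (R), the exceptional set can be cut out by an ideal of $\univ{u}$, and such a set is $\nu$-null.

We mention related work.
Criteria for bounded multiplicities by sphericity were given by Kobayashi--Oshima \cite{KO13} and Kobayashi \cite{Ko22}, and the PI degree for reductive subgroups is studied further in \cite{Ki25}.
Aizenbud--Gourevitch \cite{AG21} give sufficient conditions by dimension inequalities on nilpotent orbits, and Definition \ref{def:Good} is an inequality of the same kind.
Their branching results allow non-reductive groups for a restricted class of representations.
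When the ambient group is nilpotent, Baklouti--Fujiwara \cite{BF04} proved that finite multiplicities are equivalent to commutativity of $\calA^H$.

Several methods are borrowed.
Bounding multiplicities by families of holonomic modules is the approach of \cite{AGM16,Ki21b}.
Reduction of primitive quotients modulo $p$ appears in Premet's work \cite{Pr07}, and $p$-supports of $\calD$-modules were studied by Bitoun \cite{Bi19}, following Kontsevich.
For reductive $H$, Proposition \ref{prop:Fibers} is close to results of Losev \cite{Lo09}.
The proof of Proposition \ref{prop:Pure} follows the strategy of the pure rank theorems of Howe \cite{Ho82} and Salmasian \cite{Sa07}.

Section \ref{sect:Modp} develops the reduction modulo $p$.
Sections \ref{sect:Upper} and \ref{sect:Lower} give the upper and the lower bound.
Section \ref{sect:Coisotropic} contains the geometry and completes the proof of Theorem \ref{intro:thm:Generic}.
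Theorem \ref{intro:thm:Uniform} is proved in Section \ref{sect:Uniform}.

\subsection*{Notation and convention}

Lie algebras are denoted by German letters, and stabilizers by subscripts.
Ideals are two-sided unless we say otherwise, and Hilbert spaces are separable.
We put $\GK(0)=\dim\emptyset=-\infty$.
The conjugate linear anti-involution $*$ of an enveloping algebra is given by $X^*=-X$ for real $X$.

Coadjoint actions are written $gx$ and $Xx$.
Each coadjoint orbit carries the form $\omega(Xx,Yx)=x([X,Y])$.
For a connected algebraic subgroup $L\subset G$, let $\mu_L\colon\overline{\OO}\to\lie l^*$ be the restriction map and $Y_L$ the closure of its image.

Let $K$ be the complexification of a maximal compact subgroup of $G_\RR$.
The orbit $\OO$ meets $\lie k^\perp$.
By the Kostant--Sekiguchi correspondence, it is defined over $\RR$ and its real points are Zariski dense.
In Sections \ref{sect:Modp} and \ref{sect:Upper}, $V$ may be any irreducible Casselman--Wallach representation.
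Its complex conjugate $\overline V$ has the same orbit $\OO$.

\section{Reduction modulo $p$}\label{sect:Modp}

In this section we attach varieties in positive characteristic to modules in characteristic zero.

\subsection{$p$-support}

Let $L$ be a connected linear algebraic group over a field $k$ of characteristic zero, and $M$ a finitely generated $\univ{l}$-module.
Finitely many such objects and varieties have models over a finitely generated subring $S\subset k$, and any two models agree after $S$ is enlarged.
For a homomorphism $s\colon S\to\overline{\FF}_p$, the subscript $s$ denotes base change.
A statement holds \emph{for general $s$} if it holds for all $p$ and all $s$ once $S$ is large enough.
Irreducibility, inclusions of constructible sets, and dimensions of varieties, orbits and fibers are preserved for general $s$.

The elements $X^p-X^{[p]}$ generate the $p$-center of $\calU(\lie l_s)$.
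On a simple module they act by $\chi(X)^p$, where $\chi\in\lie l_s^*$ is the $p$-character.
Let $\Supp_s(M)\subset\lie l_s^*$ be the set of $p$-characters of simple quotients of $M_s$.
This is the support of $M_s$ over the $p$-center.
If $M$ is the quotient of $\univ l$ by an ideal, then $\Supp_s(M)$ is $L_s$-stable for general $s$, because the ideal is generated by a finite-dimensional $L$-submodule.

\begin{lemma}\label{lem:Projection}
The following hold for general $s$.
\begin{enumparen}
\item The asymptotic cone of $\Supp_s(M)$ is the reduction of the associated variety of $M$.
In particular, $\dim\Supp_s(M)=\GK(M)$.
\item Let $L'\subset L$ be a connected algebraic subgroup, and $M'\subset M$ a finitely generated $\lie l'$-submodule which generates $M$.
Then $\Supp_s(M')$ is the closure of the image of $\Supp_s(M)$ in $(\lie l'_s)^*$.
\end{enumparen}
\end{lemma}

\begin{proof}
Give a model $M_S$ a good filtration.
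By generic freeness we may assume that $\gr M_S$ is free over $S$, so that $\gr$ commutes with base change.
The symbol of $X^p-X^{[p]}$ is $X^p$.
Hence the filtration of $M_s$ is also good over the $p$-center, and (1) follows.

For (2), choose finitely many generators of $M'$.
Let $M'_S\subset M_S\subset M$ be the modules they generate over $\calU(\lie l'_S)$ and $\calU(\lie l_S)$.
The subspaces $F_j:=\calU_j(\lie l_S)M'_S$ are $\lie l'_S$-stable.
The sum $\bigoplus_jF_j/F_{j-1}$ is a finitely generated module over the Lie algebra $\lie l'_S\ltimes(\lie l_S/\lie l'_S)$, in which the second factor is abelian.
Apply generic freeness to a good filtration of this module.
After inverting one element of $S$, the module is projective over $S$, and so are all its summands $F_j/F_{j-1}$.

Thus $M_S/M'_S$ is flat over $S$, and $M'_s\to M_s$ is injective.
The $p$-center of $\calU(\lie l'_s)$ lies in that of $\calU(\lie l_s)$, and $M'_s$ generates $M_s$.
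Hence $M'_s$ and $M_s$ have the same annihilator in the $p$-center of $\calU(\lie l'_s)$.
\end{proof}

\subsection{Two-sided ideal}

Represent the infinitesimal characters of $V$ and $\overline V$ by elements of the dual of a Cartan subalgebra $\lie t$, and take their coordinates in a basis of the character lattice.
We call $s$ \emph{split} if it maps these numbers into $\FF_p$.
Every finitely generated subring of $\CC$ has homomorphisms to $\FF_p$ for infinitely many $p$, so split $s$ exist.

\begin{lemma}\label{lem:SuppA}
Let $L\subset G$ be a connected algebraic subgroup and $0\neq a\in\calA$.
For general split $s$, we have $\Supp_s(\calA)=\overline{\OO}_s$ and $\Supp_s(\univ{l}a)=(Y_L)_s$.
In particular,
\[
\GK(\univ{l}a)=\dim Y_L,\qquad \GK(\calB)=\dim Y_H.
\]
\end{lemma}

\begin{proof}
Let $\chi\in\Supp_s(\calA)$.
After conjugation, $\chi$ vanishes on the nilradical of a Borel subalgebra containing $\lie t_s$.
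A corresponding simple module then has a highest weight vector.
Its weight is $\FF_p$-rational by the Harish-Chandra isomorphism, since $s$ is split.
Hence $\chi$ vanishes on $\lie t_s$ and is nilpotent.
So $\Supp_s(\calA)$ is a union of nilpotent orbits, hence a cone, and it equals $\overline{\OO}_s$ by Lemma \ref{lem:Projection} (1).

As $\calA$ is prime and noetherian, it embeds in a finite sum of copies of $\calA a$.
Therefore $\Supp_s(\calA a)=\overline{\OO}_s$.
Now apply Lemma \ref{lem:Projection} (2) to $\univ la\subset\calA a$.
\end{proof}

The next lemma lets us avoid small subsets when we work over an extension of $\CC$.

\begin{lemma}\label{lem:Avoid}
Let $Z\supset\CC$ be a field and $\tB=(Z\otimes\univ h)/\tP$ the quotient by an ideal.
Let $L\subset H$ be a connected algebraic subgroup, and $Y'\subset\lie l^*$ a closed subset with
\[
\dim Y'<\GK\bigl(\univ l/(\tP\cap\univ l)\bigr).
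\]
However large $S\subset Z$ is, there are a split $s\colon S\to\overline\FF_p$ and $\xi\in\Supp_s(\tB)$ with $\xi|_{\lie l_s}\notin Y'_s$.
\end{lemma}

\begin{proof}
Write $S=S_0[z_1,\dots,z_l]$, where the complex data are defined over $S_0\subset\CC$.
Let $M\subset\tB$ be the $\CC$-subalgebra generated by $\lie h$ and the $z_i$.
It is a cyclic module over the Lie algebra of $H\times\mathbb G_a^l$.
For a large finitely generated $S_1\subset\CC$ containing $S_0$, take as a model the $S_1$-subalgebra with the same generators.
This model is a quotient of $\tB_S\otimes_{S_0}S_1$.

Choose $s_1\colon S_1\to\FF_p$.
By Lemma \ref{lem:Projection}, some simple $M_{s_1}$-module has a $p$-character whose restriction to $\lie l_{s_1}$ is not in $Y'_{s_1}$.
The ring $S$ acts on this module through a split homomorphism $s$, and the module is a $\tB_s$-module.
\end{proof}

\begin{fact}[{\cite{Ma69}}]\label{fact:Martindale}
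Let $\mathcal C$ be a prime noetherian ring, $\mathcal F$ its ring of fractions and $Z$ the center of $\mathcal F$.
Let $a_1,\dots,a_k\in Z\mathcal C$ be linearly independent over $Z$, and let $b_i\in\mathcal F$.
If $\sum b_ixa_i=0$ for all $x\in\mathcal C$, then all $b_i$ vanish.
\end{fact}

\begin{lemma}\label{lem:OneOrbit}
Let $P\subset\univ h$ be a prime ideal, $Z$ the center of the ring of fractions of $\univ h/P$, and $\tB:=Z\cdot(\univ h/P)$.
For general $s$, the set $\Supp_s(\tB)$ is the closure of one $H_s$-orbit.
\end{lemma}

\begin{proof}
We work over $Z$.
Let $M=\calO(H)\otimes\tB$ be the space of regular $\tB$-valued functions on $H$.
Let $\lie h\oplus\lie h$ act by
\[
((X,Y)\phi)(h)=X\phi(h)-\phi(h)\Ad(h)Y,
\]
and let generators of $\calO(H)$ act by multiplication.
Then $M$ is a module over the Lie algebra of some $H\times H\times\mathbb G_a^l$, generated by $1$.
On a simple quotient of $M_s$, the algebra $\calO(H_s)$ acts through a point $h$.
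So the $p$-character of $\lie h_s\oplus\lie h_s$ has the form $(\xi,-h^{-1}\xi)$.

The $(\lie h\oplus\lie h)$-submodule generated by $1$ is the image of
\[
\tB\otimes_Z\tB\to M,\qquad b\otimes a\mapsto(h\mapsto b\Ad(h)a).
\]
This map is injective.
Indeed, if $\sum b_i\Ad(h)a_i=0$ for all $h$, then $\sum b_i\ad(u)a_i=0$ for all $u\in\univ h$.
By induction on the degree of $u$, we get $\sum b_iua_i=0$, and Fact \ref{fact:Martindale} applies.

Put $\Xi:=\Supp_s(\tB)$.
By Lemma \ref{lem:Projection} (2), the pairs of conjugate points are dense in $\Xi\times\Xi$.
Since $H_s$ is connected, $\Xi$ is irreducible and contains an orbit of dimension $\dim\Xi$.
\end{proof}

\subsection{Differential operators}

Let $\calD$ be the algebra of differential operators on $G\times G$, and put $d:=2\dim G$.
Let $\ell_i,r_i\colon\univ g\to\calD$ be the differentials of the left and right regular representations of the $i$-th factor.
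Let $F\subset\calO(G\times G)$ be a finite-dimensional submodule which generates the algebra.
Through $\ell_1$ and $\ell_2$, the algebra $\calD$ is a quotient of the enveloping algebra of $(G\times G)\ltimes F$.
Hence Lemma \ref{lem:Projection} applies to $\calD$-modules.

The $p$-center maps onto the center of $\calD_s$.
This center is the coordinate ring of the Frobenius twist of the cotangent bundle, and $\calD_s$ is projective over it \cite[Lemma 1.3.2 and Theorem 2.2.3]{BMR08}.
Thus $p$-supports of $\calD$-modules lie in
\begin{equation}\label{eqn:Cotangent}
T^*(G_s\times G_s)=\{(g_i,x_i,y_i)_{i=1,2}: y_i=-g_ix_i\},
\end{equation}
where $x_i$ and $y_i$ are the $p$-characters for $r_i$ and $\ell_i$.
The following is a variant of \cite[Theorem 3.1.1]{Bi19}.

\begin{lemma}\label{lem:NoHolonomic}
Let $Z\supset\CC$ be a field, and $\calM$ a finitely generated $Z\otimes\calD$-module without non-zero holonomic submodules.
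For general $s$, every irreducible component of $\Supp_s(\calM)$ has dimension greater than $d$.
\end{lemma}

\begin{proof}
The algebra $Z\otimes\calD$ has global dimension $d$.
The module $\Ext^d(\calM,Z\otimes\calD)$ is holonomic, and its dual is the largest holonomic submodule of $\calM$ (see \cite[Section 2.6]{HTT08}).
So it vanishes, and $\calM$ has a resolution of length less than $d$ by finitely generated projective modules.
By generic freeness, so does $\calM_s$.
The same resolution is projective over the center of $\calD_s$.
By the Auslander--Buchsbaum formula, every component of the support has codimension less than $d$.
\end{proof}

Let $\widehat\calO$ be the $\calD$-module of formal power series at the identity $e\in G\times G$.

\begin{lemma}\label{lem:Family}
Let $Z_0$ be a finitely generated commutative domain over $\CC$.
Let $\calN$ be a finitely generated $Z_0\otimes\calD$-module which is holonomic over the fraction field of $Z_0$.
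Then $\dim\Hom_\calD(\calN_\zeta,\widehat\calO)$ is bounded for the homomorphisms $\zeta\colon Z_0\to\CC$ in a dense open set.
\end{lemma}

\begin{proof}
Choose a closed embedding $i\colon G\times G\to\CC^l$.
By generic freeness, the modules $i_+\calN_\zeta$ over the Weyl algebra have the same Hilbert polynomial for $\zeta$ in a dense open set.
So they are holonomic of constant multiplicity.
The space $\Hom_\calD(\calN_\zeta,\widehat\calO)$ is dual to the fiber of $\calN_\zeta$ at $e$.
That fiber is a cohomology group of the derived restriction of $i_+\calN_\zeta$ to a point.
By Bernstein's estimate \cite{Be72} (see also \cite[Section 1]{Ki21b}), its dimension is at most the multiplicity times a constant depending only on $l$.
\end{proof}

\section{Upper bound of multiplicities}\label{sect:Upper}

In this section we bound $m(\tau)$ away from the locus where the moment map has large fibers.

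\begin{definition}\label{def:Good}
A point $\xi\in\lie h^*$ is \emph{good} if
\[
2\dim(\mu_H^{-1}(\xi)\cap\OO')\leq\dim\OO'-\dim H\xi
\]
for every $G$-orbit $\OO'\subset\overline\OO$.
Let $\Ybad\subset Y_H$ be the closure of the set of points which are not good.
It is $H$-stable.
\end{definition}

\begin{theorem}\label{thm:Upper}
Let $L\subset H$ be a connected algebraic subgroup such that the image of $\Ybad$ in $Y_L$ is not dense.
Then there are a constant $C$ and an ideal $J\subset\univ l$ with $\GK(\univ l/J)<\dim Y_L$ such that $m(\tau)\leq C$ whenever $J\not\subset I_\tau$.
\end{theorem}

\subsection{Holonomic system}

Fix $L$ as in the theorem, and a prime ideal $P\subset\univ h$ with
\begin{equation}\label{eqn:LargePrime}
\GK\bigl(\univ l/(P\cap\univ l)\bigr)\geq\dim Y_L.
\end{equation}
Define $Z$ and $\tB=(Z\otimes\univ h)/\tP$ as in Lemma \ref{lem:OneOrbit}.
Fix a non-zero $K$-finite vector $v\in V$.
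Let $\calM$ be the $Z\otimes\calD$-module with one generator $\Theta$ and the relations
\begin{equation}\label{eqn:System}
r_1(\Ann v)\Theta=r_2(\Ann\overline v)\Theta=0,\quad
(\ell_1+\ell_2)(\lie h)\Theta=0,\quad \ell_2(\tP)\Theta=0.
\end{equation}

\begin{lemma}\label{lem:Holonomic}
There is $b\in\univ h\setminus P$ such that $\ell_2(b)\Theta$ generates a holonomic submodule of $\calM$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:Avoid} and \ref{lem:OneOrbit}, we can choose a general split $s$ such that $\Supp_s(\tB)$ is the closure of an orbit $\Omega$ and is not contained in $\Ybad_s$.
Then the points of $\Omega$ satisfy the inequality of Definition \ref{def:Good}.

The vectors $v$ and $\overline v$ lie in rational $K$-modules, so their reductions are killed by $X^p-X^{[p]}$ for $X\in\lie k_s$.
By Lemma \ref{lem:SuppA} and \eqref{eqn:System}, a point \eqref{eqn:Cotangent} of $\Supp_s(\calM)$ therefore satisfies
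\[
x_i\in\overline\OO_s\cap\lie k_s^\perp,\qquad -y_1|_{\lie h_s}=y_2|_{\lie h_s}\in\overline\Omega.
\]
Consider the open part where $y_2|_{\lie h_s}\in\Omega$, and fix the nilpotent orbits $\OO_i$ containing $x_i$ and $y_i$.
Put $n:=(\dim\OO_1+\dim\OO_2)/2$.
Since $\Omega$ is good, the pairs $(y_1,y_2)$ form a set of dimension at most $n$.
So do the pairs $(x_1,x_2)$, because $\dim(\OO_i\cap\lie k^\perp)\leq\frac12\dim\OO_i$ \cite{KR71}.
When these are fixed, $(g_1,g_2)$ ranges over a coset of dimension $d-2n$.
Hence the open part has dimension at most $d$.

Let $\calM'$ be the largest holonomic submodule of $\calM$.
By Lemma \ref{lem:NoHolonomic}, $\Supp_s(\calM/\calM')$ lies over $\overline\Omega\setminus\Omega$.
Consider the $\ell_2(\lie h)$-submodule of $\calM/\calM'$ generated by $\Theta$.
It is a quotient of $\tB$, and by Lemma \ref{lem:Projection} (2) its $p$-support lies in $\overline\Omega\setminus\Omega$.
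So it is the quotient by a non-zero left ideal.
Clearing denominators, we find a non-zero element of $\univ h/P$ in this left ideal.
\end{proof}

\subsection{Generic bound}

If an ideal $J\subset\univ h$ is not contained in $I_\tau$, then $J\calH_\tau^\infty$ is $H_\RR$-stable and non-zero, hence dense.
An element of $\univ h$ which kills a dense subspace of smooth vectors lies in $I_\tau$, as one sees by taking adjoints.
In particular, $I_\tau$ is prime.

\begin{lemma}\label{lem:NearPrime}
If $P$ satisfies \eqref{eqn:LargePrime}, there is an ideal $P'\supsetneq P$ such that $m(\tau)$ is bounded on $\{\tau:P\subset I_\tau,\ P'\not\subset I_\tau\}$.
\end{lemma}

\begin{proof}
Take $b$ as in Lemma \ref{lem:Holonomic}.
Choose finitely many generators $u_j$ of the left ideal $\tP$, and finitely many generators $D_k$ of the annihilator of $\ell_2(b)\Theta$.
Choose $Z_0=\CC[z_1,\dots,z_l]\subset Z$ containing the coefficients of the $u_j$, of the $D_k$, and of expressions for the $D_k\ell_2(b)$ in terms of the relations \eqref{eqn:System}.
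By Lemma \ref{lem:Family}, after localizing $Z_0$ there is $C$ with the following property.
For every $\zeta\colon Z_0\to\CC$, the system $D_k(\zeta)\phi=0$ has at most $C$ independent solutions in $\widehat\calO$.

Let $J_0$ be the non-zero ideal of all $a\in\univ h/P$ such that $z_ia\in\univ h/P$ for all $i$.
Let $P'/P$ be the intersection of $J_0$ with the ideal generated by $b$.
It is non-zero because $P$ is prime.
Suppose that $P\subset I_\tau$ and $P'\not\subset I_\tau$.

We first attach a point $\zeta$ to $\tau$.
Consider the rule $\sum a_jw_j\mapsto\sum(z_ia_j)w_j$ on $J_0\calH_\tau^\infty$.
For $a\in J_0$ and $w\in\calH_\tau^\infty$, we have
\[
\Bigl\langle\sum(z_ia_j)w_j,a^*w\Bigr\rangle=\Bigl\langle\sum a_jw_j,(z_ia)^*w\Bigr\rangle,
\]
and the vectors $a^*w$ span a dense subspace.
So the rule defines a closable operator commuting with $H_\RR$.
By Schur's lemma it is a scalar $\zeta_i$.

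Let $u(z)$ be a polynomial of degree $k$ with coefficients in $\univ h$ which vanishes in $\tB$.
Then $u(\zeta)$ kills $J_0^k\calH_\tau^\infty$, so that $u(\zeta)\in I_\tau$.
Hence $z_i\mapsto\zeta_i$ defines a homomorphism $\zeta\colon Z_0\to\CC$, and $u_j(\zeta)\in I_\tau$ for all $j$.

Now let $T_1,\dots,T_N\in\Hom_{H_\RR}(V,\calH_\tau)$ be linearly independent, and put
\[
\phi_{ij}(g_1,g_2):=\langle T_ig_1v,T_jg_2v\rangle.
\]
For $u\in\univ h$, we have $\ell_2(u)\phi_{ij}(g_1,g_2)=\langle uT_ig_1v,T_jg_2v\rangle$.
Thus $\phi_{ij}$ satisfies the specialization of \eqref{eqn:System} at $\zeta$.
Consequently the Taylor series of $\ell_2(b)\phi_{ij}$ is killed by all $D_k(\zeta)$.

These $N^2$ series are linearly independent.
Indeed, $\univ gv$ is dense in $V$, so a relation with coefficients $c_{ij}$ gives $\sum c_{ij}\langle bT_iw,T_jw'\rangle=0$ for all $w,w'\in V$.
By Schur's lemma, $(T_j)_j\colon V\to\calH_\tau^N$ has dense image.
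Hence $b\sum_ic_{ij}T_i=0$ for each $j$.
A non-zero intertwiner has dense image and $b\notin I_\tau$, so all $c_{ij}$ vanish.
Therefore $N^2\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Upper}]
The ideals $\bigcap_{m(\tau)>C}I_\tau$ increase with $C$, so they equal a fixed ideal $J'$ for large $C$.
Write $J'=P_1\cap\dots\cap P_k$ as an irredundant intersection of prime ideals, with $k=0$ allowed.

Suppose that $P_1$ satisfies \eqref{eqn:LargePrime}, and take $P_1'$ from Lemma \ref{lem:NearPrime}.
For large $C$, each $I_\tau$ with $m(\tau)>C$ contains $P_1'$ or one of $P_2,\dots,P_k$.
Hence $P_1'\cap P_2\cap\dots\cap P_k\subset J'\subset P_1$, which is impossible.
So no $P_i$ satisfies \eqref{eqn:LargePrime}, and $J:=J'\cap\univ l$ has the required properties.
\end{proof}

\section{Lower bound of multiplicities}\label{sect:Lower}

From now on $V=\calH^\infty$, with $\calH$ unitary.
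The involution $*$ descends to $\calA$ and extends to $\calQ$.
It preserves $\calB$ and $\calQ^{\lie h}$.
If $q\in\calQ$ and $q^*q=0$, then $q=0$: this is clear for $q\in\calA$, and in general we write $q=ac^{-1}$ with $a,c\in\calA$.

\begin{fact}[{\cite{Be88}, \cite[Section 10]{Ki21a}}]\label{fact:Pointwise}
For almost every $\tau$ there is a continuous $H_\RR$-map $\iota_\tau\colon V\to\calH_\tau\hot M_\tau$ with dense image, such that each $v\in V$ equals $(\iota_\tau v)_\tau$ in \eqref{eqn:Integral}.
In particular, $\dim M_\tau\leq m(\tau)$ almost everywhere.
\end{fact}

Let $s_{2N}$ be the standard alternating polynomial in $2N$ variables.
By the Amitsur--Levitzki theorem, it vanishes on matrices of size at most $N$.

\begin{theorem}\label{thm:Lower}
Let $J\subset\univ h$ be an ideal with $\GK(\univ h/J)<\GK(\calB)$.
Suppose that $\dim M_\tau\leq N$ for almost every $\tau$ with $J\not\subset I_\tau$.
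Then $\calQ^{\lie h}$ satisfies the identity $s_{2N}$, and so $\PIdeg(\calQ^{\lie h})\leq N$.
\end{theorem}

\begin{proof}
Let $q_1,\dots,q_{2N}\in\calQ^{\lie h}$ and $q:=s_{2N}(q_1,\dots,q_{2N})$.
Define right ideals of $\calA$ by
\begin{align*}
D_0&:=\{a\in\calA: q_ia,\ q_i^*a\in\calA\text{ for all }i\},\\
D_{j+1}&:=\{a\in D_j:q_ia\in D_j\text{ for all }i\}.
\end{align*}
Each $D_j$ contains a regular element, by the Ore condition.
Each is stable under left multiplication by $\calB$, hence under $\Ad(H)$.
The maps $a\mapsto q_ia$ and $a\mapsto q_i^*a$ on $D_0$ are $H$-linear.

Let $a,a'$ range over $D_0$ and $v,v'$ over $V$.
The vectors $(av,(q_ia)v)$ and the vectors $((q_i^*a')v',-a'v')$ span two orthogonal $H_\RR$-stable subspaces of $\calH\oplus\calH$.
Their closures are stable under $L^\infty(\widehat H_\RR,\nu)$, so the orthogonality holds pointwise.
Using countable dense sets and continuity, we obtain for almost every $\tau$
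\begin{equation}\label{eqn:Adjoint}
\langle\iota_\tau((q_ia)v),\iota_\tau(a'v')\rangle=\langle\iota_\tau(av),\iota_\tau((q_i^*a')v')\rangle
\quad\text{for all }a,a',v,v'.
\end{equation}

Fix such a $\tau$ with $\dim M_\tau\leq N$.
The closure of $\iota_\tau(D_jV)$ is $\calH_\tau\otimes M_j$ for a decreasing sequence of subspaces $M_j\subset M_\tau$.
Choose $j\leq N$ with $M_j=M_{j+1}$.
The closed span of the vectors
\[
(\iota_\tau(av),\iota_\tau((q_ia)v))\qquad(a\in D_{j+1},\ v\in V)
\]
is $\calH_\tau\otimes\Gamma_i$ for a subspace $\Gamma_i\subset M_j\oplus M_j$ which projects onto the first summand.
If $(0,y)\in\Gamma_i$, then $y$ is orthogonal to $M_0$ by \eqref{eqn:Adjoint}, so $y=0$.
Hence $\Gamma_i$ is the graph of an endomorphism $\rho_i$ of $M_j$.

Let $a\in D_{3N}$.
Any product of fewer than $2N$ of the $q_i$ sends $a$ into $D_{N+1}\subset D_{j+1}$.
Therefore
\[
\iota_\tau((qa)v)=(1\otimes s_{2N}(\rho_1,\dots,\rho_{2N}))\,\iota_\tau(av)=0.
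\]
Almost every remaining $\tau$ is killed by $J$.
So $J\cdot qa$ kills $V$, that is, $J\cdot qa=0$ in $\calA$.
This gives $\GK(\univ hqa)<\dim Y_H$, and hence $qa=0$ by Lemma \ref{lem:SuppA}.
Taking $a$ regular, we get $q=0$.
\end{proof}

\section{Coisotropic action}\label{sect:Coisotropic}

In this section we relate the two bounds to the geometry of $\OO$.

\subsection{Polynomial identity and general orbits}

Put $y:=\dim Y_H$, and let $o$ be the dimension of a general $H$-orbit in $Y_H$.

\begin{lemma}\label{lem:Numerical}
We have $\dim\OO\geq2y-o$, with equality if and only if the $H$-action on $\OO$ is coisotropic.
In that case $\Ybad\neq Y_H$.
\end{lemma}

\begin{proof}
Let $\OO'\subset\overline\OO$ be an orbit dominating $Y_H$, and $x\in\OO'$ general.
Since $\Ker d\mu_H=(\lie hx)^\perp$, we have $\dim\lie hx=y$ and $\dim(\lie hx\cap(\lie hx)^\perp)=y-o$.
So $\dim\OO'-y\geq y-o$, with equality exactly when $\lie hx$ is coisotropic.

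If equality holds for $\OO$, no smaller orbit can dominate $Y_H$.
Moreover, the general fiber in $\OO$ then has dimension $y-o=(\dim\OO-o)/2$.
Hence general points of $Y_H$ are good.
\end{proof}

\begin{fact}[{Gabber; \cite[Theorem 9.11]{KL00}}]\label{fact:Gabber}
Let $\lie l$ be an algebraic Lie algebra over a field of characteristic zero, and $M$ a finitely generated $\univ l$-module.
Then $\GK(\univ l/\Ann M)\leq2\GK(M)$.
\end{fact}

\begin{theorem}\label{thm:PI}
If $\PIdeg(\calQ^{\lie h})<\infty$, then the $H$-action on $\OO$ is coisotropic.
\end{theorem}

\begin{proof}
Let $E\subset\calQ$ be a simple $(\calB,\calQ)$-subbimodule.
Then $\{q:E^*q=0\}$ is a subbimodule which meets $E$ trivially and has the complementary length as a right ideal.
So $E=e\calQ$ for an idempotent $e\in\calQ^{\lie h}$.
The endomorphism ring $\Delta:=e\calQ^{\lie h}e$ of $E$ is a division ring with a polynomial identity.
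By Kaplansky's theorem, it has finite dimension over its center $Z$.

We consider $M:=Z\calA\subset E$ as a module over $Z\otimes\univ{h\oplus g}$, with $\lie h$ acting on the left and $\lie g$ on the right.
It is generated by $e$.
Let $\calA_k$ and $\calB_k$ be the standard filtrations.
Since $e$ commutes with $\calB$, the subspaces $Z\calA_k$ form a good filtration of $M$.

We claim that $\GK_Z(M)\leq y$.
Let $c$ be the degree of the variety $\Ad(H)\subset\End(\lie g)$.
A matrix coefficient of $H$ on $\calA_k$ is a polynomial of degree at most $k$ on this variety.
By B\'ezout's theorem, it is zero if it vanishes at the identity to order greater than $ck$.
Hence $\ad(\univ h)$ and $\ad(\calU_{ck}(\lie h))$ have the same image in $\End(\calA_k)$.

Choose $a_1,\dots,a_t\in\calA_k$ such that the $ea_i$ form a $\Delta$-basis of $\Delta\calA_k$, and put $\mathbf a:=(ea_1,\dots,ea_t)$.
The density theorem gives
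\[
E^t=\calB\,\mathbf a\,\calQ=(\ad(\univ h)\mathbf a)\calQ=(\ad(\calU_{ck}(\lie h))\mathbf a)\calQ=\calB_{ck}\,\mathbf a\,\calQ.
\]
Comparing lengths of right $\calQ$-modules, we get $t=O(\dim\calB_{ck})$.
This is $O(k^y)$ by Lemma \ref{lem:SuppA}.
Since $\dim_ZZ\calA_k\leq[\Delta:Z]\,t$, the claim follows.

Put $\tB:=Z\calB$.
The center of $\calQ$ is $\CC$, because $\calA$ is primitive.
So $\tB\otimes_\CC\calA^{\mathrm{op}}$ acts faithfully on $M$, by Fact \ref{fact:Martindale}.
Fact \ref{fact:Gabber} now yields
\[
\GK_Z(\tB)+\dim\OO\leq2y.
\]

It remains to show that $\GK_Z(\tB)\geq o$.
The image $\calB e$ of $\univ h$ in $\tB$ is isomorphic, as a module, to $\calB ea$ for a regular $a$ with $ea\in\calA$.
So $\GK(\calB e)=y$ by Lemma \ref{lem:SuppA}.
Apply Lemma \ref{lem:Avoid} to $L=H$ and to the union $Y'\subsetneq Y_H$ of the orbits of dimension less than $o$.
For some general split $s$, the $H_s$-stable set $\Supp_s(\tB)\subset(Y_H)_s$ contains an orbit of dimension $o$.
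Hence $\GK_Z(\tB)\geq o$, and Lemma \ref{lem:Numerical} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:thm:Generic}]
The implication (1) $\Rightarrow$ (2) follows from Fact \ref{fact:Pointwise}.
Theorem \ref{thm:Lower} gives (2) $\Rightarrow$ (3) with the stated bound, and Theorem \ref{thm:PI} gives (3) $\Rightarrow$ (5).
The implication (5) $\Rightarrow$ (1) follows from Lemma \ref{lem:Numerical} and Theorem \ref{thm:Upper} for $L=H$; neither uses unitarity.
By Rosenlicht's theorem, the Hamiltonian vectors of $\CC(\OO)^H$ span $(\lie hx)^\perp$ at a general point $x$.
This gives (4) $\Leftrightarrow$ (5).
\end{proof}

\subsection{Fibers of the moment map}

We now locate $\Ybad$ more precisely.
We begin with a lemma about the form $\omega$.

Let $L$ be a connected reductive group, $C$ an irreducible variety, and $c\colon C\to\lie l^*$ a morphism into one fiber of $\lie l^*\to\lie l^*/\!/L$.
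General points of $C$ go to a single orbit, so the rational $2$-form $c^*\omega$ is defined.
For a morphism $g\colon C\to L$, the definition of $\omega$ gives
\begin{equation}\label{eqn:Gauge}
(gc)^*\omega=c^*\omega-d\langle c,g^{-1}dg\rangle.
\end{equation}

\begin{lemma}\label{lem:Limit}
Let $\gamma\colon\CC^\times\to L$ be a cocharacter such that $c_0:=\lim_{z\to0}\gamma(z)c$ exists.
Then $c_0^*\omega=c^*\omega$.
\end{lemma}

\begin{proof}
Identify $\lie l^*$ with $\lie l$, and grade it by $\gamma$.
Then $c$ takes values in $\lie l_{\geq0}$, and $c_0$ is its component in $\lie l_0$.
Choose a Borel subalgebra $\lie t\oplus\lie n\subset\lie l_{\geq0}$ with $\lie t\subset\lie l_0$.
Replace $C$ by a suitable finite covering of an open subset.
Then there are a morphism $g$ from $C$ to the centralizer of $\gamma$ and a constant $\lambda\in\lie t$ such that $g^{-1}c_0$ takes values in $\lambda+\lie n$.
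So does $g^{-1}c$.

Every subvariety of the intersection of $\lambda+\lie n$ with an orbit is isotropic \cite[Theorem 3.3.7 and Proposition 1.3.30]{CG97}.
By \eqref{eqn:Gauge}, we get $c^*\omega=-d\langle g^{-1}c,g^{-1}dg\rangle$, and likewise for $c_0$.
The two expressions agree because $\lie l_{>0}$ is orthogonal to $\lie l_0$.
\end{proof}

\begin{proposition}\label{prop:Fibers}
Assume that the $H$-action on $\OO$ is coisotropic and that {\upshape(R)} holds.
Then the image of $\Ybad$ in $Y_U$ is not dense.
\end{proposition}

\begin{proof}
\emph{Step 1: a slice.}
By (R) and Rosenlicht's theorem, there is a smooth dense open $H$-stable set $Y^\circ\subset Y_U$, contained in $\mu_U(\OO)$, with the following properties for $f\in Y^\circ$.
The dimensions of $H_f$ and $U_f$ are constant, and $H_f/U_f$ is reductive.
The group $U_f$ acts trivially on $T_fY_U/\lie uf$.
There is a smooth $H$-invariant map $t=(t_1,\dots,t_k)\colon Y^\circ\to\CC^k$ with $\Ker dt_f=\lie hf$.

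The connected reductive subgroups of $H$ form countably many conjugacy classes.
Hence one of them, say $R$, has dimension $\dim H_f/U_f$ and is such that $H\cdot(Y^\circ)^R$ is dense.
Choose a smooth irreducible affine subvariety $\Sigma\subset(Y^\circ)^R$ on which $t$ is \'etale.
For $f\in\Sigma$, we have
\[
\lie h_f=\lie r\oplus\lie u_f,\qquad T_fY_U=T_f\Sigma\oplus\lie hf.
\]
Fix an $R$-stable decomposition $\lie h=\lie r\oplus\lie m\oplus\lie u$, and define an affine $R$-variety by
\[
X:=\{x\in\overline\OO:x|_{\lie u}\in\Sigma,\ x|_{\lie m}=0\}.
\]

Let $\xi\in\lie h^*$ with $\xi|_{\lie u}=f\in\Sigma$.
For $B\in\lie u_f$, we have $\exp(B)\xi=\xi+B\xi$, and $(B\xi)(A)=-(Af)(B)$ for $A\in\lie m$.
The map $A\mapsto Af$ embeds $\lie m$ in $\lie u^*/\lie uf=\lie u_f^*$.
So $\xi$ is $U_f$-conjugate to a point vanishing on $\lie m$.
It is therefore enough to show that the points of $\mu_H(X)$ lying over a dense open subset of $\Sigma$ are good.

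\emph{Step 2: the Poisson structure.}
Let $x\in X$ and $f=x|_{\lie u}$.
Near $f$, cut out $\Sigma$ in $Y_U$ by functions on $\lie u^*$ whose differentials span a subspace $\lie e\subset\lie u$ dual to $\lie hf$.
These functions and a basis of $\lie m$ cut out $X$ in $\overline\OO$ near $x$.
Their matrix of Poisson brackets at $x$ is the form $x([\cdot,\cdot])$ on $\lie m\oplus\lie e$.

This form is non-degenerate.
Indeed, let $A+B$ be in its kernel, with $A\in\lie m$ and $B\in\lie e$.
Pairing with $\lie e$ gives $(A+B)f=0$, so $A=0$ and $B\in\lie u_f$.
Pairing with $\lie m$ then shows that $B$ annihilates $\lie mf+\lie uf=\lie hf$, so $B=0$.

Consequently the Dirac bracket makes $X$ a Poisson variety.
Each non-empty $X\cap\OO'$ is a smooth symplectic subvariety of $\OO'$ of codimension $\dim(\lie m\oplus\lie e)$.
By Krull's theorem, $X\cap\OO$ is dense in $X$.
The map $H\times(X\cap\OO)\to\OO$ is submersive.

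Extend $t_j$ locally to $\lie u^*$, and put $B_j:=dt_j(f)\in\lie u$.
Since $B_j$ annihilates $\lie hf$, the vector $B_jx$ lies in $\Ker d\mu_H$.
It is therefore tangent to $X\cap\OO'$, and it is the Hamiltonian vector of $t_j$ on $X$.
In particular, the $t_j$ are Poisson-commuting elements of $\calO(X)^R$.

Let $W_x$ be the space of Hamiltonian vectors of $\calO(X)^R$ at $x$.
We claim that
\begin{equation}\label{eqn:Rank}
\operatorname{rank}(\omega|_{W_x})\leq2k\qquad(x\in X).
\end{equation}
At a general point of any component of $X$, the space $\Ker d\mu_H=(\lie hx)^\perp$ is isotropic.
It contains $W_x\cap\Ker dt$, which has codimension at most $k$ in $W_x$.
So \eqref{eqn:Rank} holds on a dense set.
It holds everywhere because the brackets of invariants are regular functions.

\emph{Step 3: reduction to closed orbits.}
Call an irreducible locally closed $R$-stable subvariety $E$ of some $X\cap\OO'$ \emph{exceptional} if it dominates $\Sigma$ and $\omega$ is non-zero on $\Ker d(\mu_H|_E)$ at general points.
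It suffices to show that there is no exceptional $E$.

To see this, divide $X$ into finitely many smooth irreducible $R$-stable strata, each inside one orbit $\OO'$, on which $\mu_H$ has constant rank.
If none is exceptional, then over a dense open subset of $\Sigma$ each $\mu_H^{-1}(\xi)\cap\OO'$ is a finite union of smooth isotropic subvarieties.
Their tangent spaces at $x$ are orthogonal to $\lie hx$, which contains a symplectic subspace of dimension $\dim H\xi$.
So $\xi$ is good.

Suppose that $E$ is exceptional of minimal dimension.
We claim that its general $R$-orbits are closed in $X$.
Let $\psi\colon X\to\lie r^*/\!/R\times\Sigma$ be the natural map.
For a morphism $c$ from an irreducible variety into a fiber of $\psi$, put
\[
\sigma(c):=c^*\omega-(\mu_Rc)^*\omega.
\]
By \eqref{eqn:Gauge}, this form does not change if $c$ is multiplied by a map to $R$.
At a general $x\in E$, we have $\Ker d(\psi|_E)=\lie rx+\Ker d(\mu_H|_E)$, since the fibers of $\lie r^*\to\lie r^*/\!/R$ consist of finitely many orbits.
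So the condition on $\omega$ in the definition of ``exceptional'' says that $\sigma$ is non-zero on the general fibers of $\psi|_E$.

Let $\partial\subsetneq\overline E$ be the union of the $R$-orbits of non-maximal dimension.
The points whose orbit closure meets $\partial$ form a closed set.
If the claim fails, this set is all of $\overline E$.
A maximal torus of $R$ has only countably many cocharacters.
By the Hilbert--Mumford criterion \cite[Theorem 1.4]{Ke78}, there are then a cocharacter $\gamma$ and an irreducible subvariety $E^+\subset E$ with two properties.
The set $RE^+$ is dense in $E$, and $\kappa(x):=\lim_{z\to0}\gamma(z)x$ exists and lies in $\partial$ for all $x\in E^+$.

The form $\sigma$ is non-zero on the general fibers of $\psi|_{E^+}$.
We have $\psi\kappa=\psi$, and $\kappa$ preserves $\sigma$ by Lemma \ref{lem:Limit} for $G$ and for $R$.
Hence a dense open part of $\overline{R\kappa(E^+)}\subset\partial$ is exceptional.
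This contradicts minimality and proves the claim.

\emph{Step 4: stabilizers.}
Let $x\in E$ be general, and put $f=x|_{\lie u}$ and $\eta=x|_{\lie r}$.
Define $\epsilon\colon\lie h_f\to T_f^*\Sigma$ by
\[
\epsilon(A+B):=B|_{T_f\Sigma}\qquad(A\in\lie r,\ B\in\lie u_f).
\]
We show that $\epsilon(\lie h_x)=0$.

The group $R$ fixes $T_f\Sigma$ pointwise, and $\lie u_f\cdot T_f\Sigma\subset\lie uf=\lie u_f^\perp$.
So $\epsilon$ kills $\lie r+[\lie h_f,\lie h_f]$, and hence all semisimple elements.
Since $\lie h_x$ is algebraic, it remains to treat a nilpotent element $A+B\in\lie h_x$.
Then $A$ is nilpotent, and $A\in\lie r_\eta$ because $R$ fixes $f$.

Identify $\lie r^*$ with $\lie r$, and let $\lie c$ be the centralizer of the semisimple part of $\eta$.
General points of $\mu_R(E)$ lie in one Jordan class.
So $d\mu_R(T_xE)$ is contained in the sum of $[\lie r,\eta]$ and the center of $\lie c$.
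The element $A\in\lie r_\eta\cap[\lie c,\lie c]$ is orthogonal to both summands.
Every $w\in T_xE\subset\lie g_x^\perp$ satisfies $w(A+B)=0$, and hence $w(B)=0$.
As $T_xE$ maps onto $T_f\Sigma$, we obtain $\epsilon(A+B)=0$.

\emph{Step 5: the contradiction.}
The orbit $Rx$ is closed, so $R_x$ is reductive.
Let $T$ be the tangent space of $X\cap\OO'$ at $x$.
Every invariant section of the conormal bundle of $Rx$ in $X\cap\OO'$ is the differential of an invariant function on $X$.
Hence
\[
W_x=T^{R_x}\cap(\lie rx)^\perp.
\]
Choose $v_1,v_2\in\Ker d(\mu_H|_E)$ with $\omega(v_1,v_2)\neq0$.
By Rosenlicht's theorem, $R_x$ acts trivially on $T_xE/\lie rx$.
So projecting $v_i$ to $T^{R_x}$ changes it by an element of $\lie rx\cap(\lie rx)^\perp$.
We may thus assume that $v_1,v_2\in W_x\cap\Ker dt$.

The map $dt\colon W_x\to\CC^k$ is onto.
Otherwise some non-trivial combination $B$ of the $B_j$ has $Bx$ orthogonal to $W_x$.
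In the symplectic space $T^{R_x}$, the orthogonal of $W_x$ is $(\lie rx)^{R_x}$.
So $A+B\in\lie h_x$ for some $A\in\lie r$.
Since $\epsilon(A+B)\neq0$, this contradicts Step 4.

Choose $w_j\in W_x$ with $dt_i(w_j)=\delta_{ij}$.
The $2k+2$ vectors $B_jx$, $w_j$, $v_1$, $v_2$ of $W_x$ have a non-degenerate Gram matrix for $\omega$.
This contradicts \eqref{eqn:Rank}.
\end{proof}

\section{Uniformly bounded multiplicities}\label{sect:Uniform}

In this section we show that an exceptional set defined by an ideal of $\univ u$ has measure zero.

\subsection{Unipotent subgroups}

In this subsection, Roman capitals denote real Lie groups.
Let $N$ be a connected Lie group, $J$ an ideal of its complex enveloping algebra, and $\calK$ a unitary representation of $N$.
Let $\calK[J]$ be the largest subrepresentation whose smooth vectors are killed by $J$.
It is the common kernel of the bounded operators defined by $\varphi*u$, for $\varphi\in C_c^\infty(N)$ and $u\in J$.
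So it is compatible with direct integrals.
If $\calK[J]$ is stable under a larger connected group, it does not change when $J$ is replaced by the ideal it generates in the larger enveloping algebra.

\begin{lemma}\label{lem:Normalizer}
Let $N$ be a closed connected normal nilpotent subgroup of a connected Lie group $S$, and $\calK$ a unitary representation of $S$.
Then $\calK[J]$ is $S$-stable.
\end{lemma}

\begin{proof}
Let $E$ be the spectral measure of $\calK$ on $\widehat N$.
Put $\Omega:=\{\rho:J\subset I_\rho\}$ and $\Omega_0:=\bigcap_{g\in S}g\Omega$.
For $\rho\notin\Omega_0$, the set $\{g:\rho\in g\Omega\}$ is a proper analytic subset of $S$, hence null.
By Fubini's theorem, $E(g\Omega\setminus\Omega_0)=0$ for some $g$.
Conjugating by $g$ gives $E(\Omega)=E(\Omega_0)$, and this projection commutes with $S$.
\end{proof}

\begin{proposition}\label{prop:Pure}
Let $N\subset G_\RR$ be the analytic subgroup attached to a unipotent subgroup of $G$ defined over $\RR$.
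Then $\calH[J]$ is $G_\RR$-stable for every ideal $J\subset\univ n$.
\end{proposition}

\begin{proof}
The group $N$ lies in the nilradical of a minimal parabolic subgroup, and is subnormal there.
By Lemma \ref{lem:Normalizer}, we may assume that it is the nilradical of a minimal parabolic subgroup $MAN$.
Then $\calH[J]$ is stable under $M_0AN$.

For a simple restricted root $\alpha$, let $L$ be the simple subgroup of real rank one generated by the root groups of $\pm\alpha$.
Write $N=N_L\ltimes N'$, where $N_L=N\cap L$ and $L$ normalizes $N'$.
These groups $L$ and $M_0AN$ generate $G_\RR$.
By disintegration, it is enough to show that $\calK[J]$ is $L$-stable for every irreducible unitary representation $\calK$ of $L\ltimes N'$.
By Mackey's theory \cite{Ma58}, $\calK|_{N'}$ is carried by one orbit $L/L_1\subset\widehat{N'}$, with its invariant measure class.
By Kirillov's correspondence, $L_1$ is algebraic up to finite covering and finite index.

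\emph{Case 1: $L_1\neq L$.}
We claim that $N_L$ acts freely on a conull subset of $L/L_1$.
Otherwise, by analyticity, $\lie l_1$ meets every conjugate of $\lie n_L$ non-trivially.
Then every boundary point of the symmetric space of $L$ is the unique fixed point of a unipotent element of $(L_1)_0$.
So $(L_1)_0$ fixes no boundary point, and its unipotent radical is trivial.

By Mostow's theorem, $\lie l_{1,\RR}=\lie k_1\oplus\lie p_1$ is then compatible with a Cartan decomposition $\lie l_\RR=\lie k_L\oplus\lie p_L$.
The fixed point of a unipotent element is the limit of its orbits in the symmetric space.
Hence all these fixed points lie in the boundary of the totally geodesic subspace defined by $\lie p_1$.
This forces $\lie p_1=\lie p_L$ and $L_1=L$, which proves the claim.

Thus $\calK|_N$ is a direct integral of irreducible representations $\Ind_{N'}^N\rho$.
Fix a basis $(u_i)$ of $\calU(\lie n_L)$, and write each $u\in J$ as $\sum c_iu_i$ with $c_i\in\univ{n'}$.
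Let $J'\subset\univ{n'}$ be the ideal generated by all the $c_i$.
For a smooth compactly supported section $\varphi$ of the induced representation,
\[
(u\varphi)(1)=\sum\rho(c_i)(u_i\varphi)(1),
\]
and the vectors $(u_i\varphi)(1)$ which occur can be prescribed freely.
So if $J$ kills $\Ind_{N'}^N\rho$, then $J'$ kills $\rho$, and likewise all $N$-conjugates of $\rho$.
This gives $\calK[J]\subset\calK[J']$.

By Lemma \ref{lem:Normalizer}, $\calK[J']$ is stable under $L\ltimes N'$.
Since $J\subset J'\univ n$, the two spaces are equal.

\emph{Case 2: $L_1=L$.}
Now $\calK|_{N'}$ is a multiple of one irreducible $\rho$.
This representation extends to $\widetilde L\ltimes N'$, where $\widetilde L$ is the universal covering.
We have $\calK=\calK_1\hot\calH_\rho$ for a unitary representation $\calK_1$ of $\widetilde L$, and $\calK[J]=\calK_2\hot\calH_\rho$ for an $N_L$-stable subspace $\calK_2$.
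Each $u\in J$ acts as $\sum c_i\otimes\rho(u_i)$, with $c_i\in\calU(\lie n_L)$ and linearly independent operators $\rho(u_i)$.
Hence $\calK_2=\calK_1[J']$, where $J'$ is generated by all the $c_i$.

If $J'=0$, we are done, so let $J'\neq0$.
Let $S$ be the connected normalizer of $N_L$ in $\widetilde L$.
By Lemma \ref{lem:Normalizer}, we may enlarge $J'$ to an $S$-stable ideal without changing $\calK_2$.

Let $\lie z$ be the center of $\lie n_L$, and let $\lambda\in\lie z_\RR^*$ be non-zero.
Since $L$ has real rank one, the orbit $S\lambda$ is open, and $\lambda([\cdot,\cdot])$ is non-degenerate on $\lie n_L/\lie z$.
So the quotient of $\calU(\lie n_L)$ at the central character $\sqrt{-1}\lambda$ is a Weyl algebra or $\CC$, and is simple.
As $\calU(\lie n_L)$ is free over $\univ z$, the $\lambda$ for which $J'$ vanishes in this quotient lie in a proper algebraic subset.
They also form an $S$-stable set, so there are none.

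Therefore $\exp(\lie z_\RR)$ acts trivially on $\calK_2$.
By the Mautner phenomenon \cite{Mo80}, so does $\widetilde L$.
Hence $\calK[J]$ is $L$-stable.
\end{proof}

\subsection{Removal of the exceptional set}

\begin{proof}[Proof of Theorem \ref{intro:thm:Uniform}]
Clearly (6) implies (2).
Assume (5) and (R).
By Proposition \ref{prop:Fibers}, we can apply Theorem \ref{thm:Upper} with $L=U$.
We obtain a constant $C$ and an ideal $J\subset\univ u$ with $\GK(\univ u/J)<\dim Y_U$.
By Lemma \ref{lem:SuppA}, $J$ does not kill $V$.
So $\calH[J]=0$ by Proposition \ref{prop:Pure} and irreducibility.
Hence $J\not\subset I_\tau$ for almost every $\tau$, and
\[
\dim M_\tau\leq m(\tau)\leq C\qquad\text{for almost every }\tau.
\]

It remains to verify (R) in the stated cases.
An algebraic subalgebra of $\lie{gl}_n$ is the Lie algebra of a reductive group exactly when its trace form is non-degenerate.
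So the condition in (R) is constructible, and it is enough to check it on the Zariski dense set of real $f\in Y_U$.

Suppose that the product $H'$ of the non-compact simple factors of a Levi subgroup centralizes $U$.
Then $H'$ is a semisimple normal subgroup of $H$ contained in $H_f$.
The group $H/H'U$ has no non-trivial real unipotent element.
For real $f$, the unipotent radical of the image of $H_f$ in this group is defined over $\RR$, hence trivial.
So $H_f/U_f$ is reductive.

In the Heisenberg case, a general $f$ is non-zero on the center of $\lie u$, and its $U$-orbit is determined by this restriction.
So $H_f/U_f$ is the kernel of a character of $H/U$, which is reductive.
\end{proof}

\subsection{Examples}\label{subsect:Example}

We close with the two examples announced in the introduction.

\begin{example}
Let $G_\RR$ be the metaplectic group of rank two, and $\calH$ the even part of $L^2(\RR^2)$.
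Let $H_\RR\simeq\RR^2$ be the unipotent subgroup acting by multiplication by $\exp(\sqrt{-1}(ax^2+bxy))$.
The map $\pm(x,y)\mapsto(x^2,xy)$ is injective where $x\neq0$, so $\calH|_{H_\RR}$ is multiplicity-free.
However, the functionals $\varphi\mapsto\varphi(0,y)$ with $y>0$ are $H_\RR$-invariant and linearly independent.
Thus $m(\tau)=\infty$ for the trivial character.
The word ``generically'' cannot be dropped from condition (1), even under (R).
\end{example}

\begin{example}
Let $G_\RR=\mathrm{SL}(4,\RR)$, let $H$ be a real Borel subgroup, and let $\pi$ be an irreducible unitary principal series.
Then $\calA^H=\calA^G=\CC$.
The orbit $\OO$ is regular, of dimension $12$.
Here $Y_H=\lie h^*$, so that $y=9$ and $o=8$.
By Lemma \ref{lem:Numerical}, the action is not coisotropic.
By Theorem \ref{intro:thm:Generic}, the multiplicities are not even generically bounded.
So $\calQ^{\lie h}$ cannot be replaced by $\calA^H$ in condition (3).
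\end{example}

\end{document}
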